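\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fm}{\mathfrak m}
\newcommand{\C}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\triangleright}
\newcommand{\ph}{\varphi}

\begin{document}

\begin{center}
{\LARGE\bf Chains of twists for arbitrary carriers in $sl(N)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For a semidirect sum $\fl\ltimes\fa$ with abelian $\fa$ and an inner grading, every twist is shown to be equivalent to the product of five exponentials and its projection to $\fl$. Iterating this formula, we prove that every skew solution of the classical Yang--Baxter equation in $sl(N)$, whatever its carrier, is quantized by a chain of $5N-4$ exponentials. The exponents are tensors of finite rank, and their components are finite expressions in the generators. After a root of the deformation parameter is extracted, every twist of $U(sl(N))$ is equivalent to such a chain. For any finite-dimensional complex Lie algebra this gives the triangular quantizations in closed form, written in the generators of an ambient $sl(N)$.
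\end{abstract}

\section{Introduction}

Every skew solution $r$ of the classical Yang--Baxter equation (CYBE) can be quantized by a twist \cite{D}. The general constructions \cite{D,EK,ESW} deliver this twist as an infinite series. To work with the deformed algebra one wants a finite formula, such as the Reshetikhin twist $e^{hr/2}$ of an abelian algebra \cite{R} or the Jordanian twist \cite{O,GGS}
\begin{equation}
\exp\{H\otimes\ln(1+hE)\},\qquad [H,E]=E .
\end{equation}
Extended Jordanian twists were found in \cite{KLM}. Kulish, Lyakhovsky and del Olmo \cite{KLO} composed them into chains: finite products of exponentials in which every link twists the Hopf algebra produced by the preceding links. These chains, and their completions \cite{LSK,AKL}, have solvable carriers.

For nonsolvable carriers, product formulas are known in special families. These include the twists attached to bijective 1-cocycles \cite{KLM,M}, parabolic twists in $sl(3)$ and $sl(4)$ \cite{LS,S}, and twists for certain parabolics whose semisimple part is a sum of copies of $sl(2)$ \cite{L}. Integral formulas exist for a class of Frobenius seaweeds \cite{BGNT}. However, any quasi-Frobenius Lie algebra can be a carrier \cite{St}, so no list of examples can decide whether chains are sufficient for all $r$-matrices.

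In this paper we prove that for $sl(N)$ they are. Every skew solution $r\in\Lambda^2sl(N)$ is quantized by a twist
\begin{equation}\label{chain}
F=\Phi_{N-1}\cdots\Phi_2\,\Phi_1\,e^{hr_0/2}.
\end{equation}
Here $r_0$ is a bivector on a Cartan subalgebra. Each link $\Phi_k$ is a product of five exponentials, given by the single formula (\ref{link}). Each exponent is a finite sum of tensors $x\otimes y$, where $x$ and $y$ are obtained from the generators by finitely many sums, products and matrix exponentials. This finiteness is the content of the result, since any twist is the exponential of its logarithm. No assumption is made on the carrier. In particular, all Frobenius parabolic and seaweed subalgebras of $sl(N)$ are covered.

The links correspond to a sequence of parabolic subalgebras of $sl(N)$ and of its Levi subalgebras, rather than to subalgebras of the carrier. A link solves a linear differential equation on a segment $[0,1]$. A scaling symmetry integrates this equation by two exponentials on any segment not containing $0$. We find a second symmetry, a translation, which moves $[0,1]$ to such a segment.

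Section 2 fixes the notation. In Section 3 the twists of a semidirect sum are brought to a normal form, and in Section 4 the formula for a link is derived. The chain is assembled in Section 5. Section 6 proves that its exponents have a closed form. Other Lie algebras are treated in Section 7, and Section 8 contains examples. We finish with the questions that remain open.

\section{Basic definitions}

Lie algebras are finite-dimensional and complex. We put $U=U(\fg)[[h]]$ and complete tensor products $h$-adically. The algebraic tensor product is denoted by $\odot$, and the adjoint action by $\tr$. In expressions like $F=F^1\otimes F^2$ the summation is suppressed.

A \emph{twist} is an element $F\in U\otimes U$, congruent to $1$ modulo $h$, such that
\begin{equation}\label{TE}
F_{12}(\Delta\otimes\id)(F)=F_{23}(\id\otimes\Delta)(F),\qquad
(\epsilon\otimes\id)F=(\id\otimes\epsilon)F=1 .
\end{equation}
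We write $J=F^{-1}$. The twisted Hopf algebra $U_F$ has the coproduct $\Delta_F=F\Delta F^{-1}$. Its universal element $\cR=F_{21}F^{-1}$ satisfies
\begin{equation}\label{hex}
\cR_{21}=\cR^{-1},\qquad(\Delta_F\otimes\id)\cR=\cR_{13}\cR_{23},\qquad(\id\otimes\Delta_F)\cR=\cR_{13}\cR_{12}.
\end{equation}
For $v\equiv1\bmod h$ with $\epsilon(v)=1$, the twist $F^v=(v^{-1}\otimes v^{-1})F\Delta(v)$ is called \emph{equivalent} to $F$. If $F$ and $F'$ are twists, then $F'F^{-1}$ satisfies (\ref{TE}) for the coproduct $\Delta_F$. We say that $F$ quantizes $r$ if $F-F_{21}\equiv hr\bmod h^2$.

The components of a skew solution $r$ of the CYBE span a subalgebra, called its \emph{carrier}. The inverse of $r$ is a nondegenerate 2-cocycle on the carrier. We use two known facts.

\medskip\noindent
{\bf (A)} A reductive carrier is abelian (Drinfeld; see \cite[Section 6]{EG}).

\medskip\noindent
{\bf (B)} There is a universal series $\cF(\varrho)=1+\varrho/2+\sum_{n\ge2}\cF_n(\varrho)$ for which (\ref{TE}) is a formal consequence of the skew symmetry of $\varrho$ and the CYBE. Here $\cF_n(\varrho)$ is a fixed linear combination of terms obtained from $\varrho^{\otimes n}$ by distributing its $2n$ components between two tensor factors and multiplying them. See \cite[II, Theorem 1.2]{EK} and \cite[Section 5]{EG}.

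\medskip
Thus $\cF(hr)$ is a twist quantizing $r$, and its construction commutes with Lie algebra homomorphisms. For abelian $\fg$ the series is a function of $\varrho$ alone, and (\ref{TE}) forces $\cF(hr)=e^{hr/2}$.

Following Drinfeld's description of twists as invariant star products, we attach to $F$ the map
\[
\delta(u)=\Delta(u)J=u'\otimes u'' .
\]
By (\ref{TE}) it is a coassociative coproduct on $U$ with counit $\epsilon$. It satisfies
\begin{equation}\label{delta}
\delta(xu)=\Delta(x)\delta(u),\qquad\delta(ux)=\delta(u)\Delta_F(x),\qquad\delta(u)=\delta^{\rm op}(u)\cR .
\end{equation}
Maps from $U$ to an algebra $A$ are multiplied by convolution, $(P*Q)(u)=P(u')Q(u'')$. An element $c\in A$ is identified with the constant map $u\mapsto\epsilon(u)c$. The exponential of a map is always taken in this algebra.

For $y\in U(\fg)$ we use the twisted generators $\tilde y=(J^1\tr y)J^2$ (cf.\ \cite{ADMW}). They obey
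\begin{equation}\label{tilde}
(u'\tr y)\,u''=u\,\tilde y .
\end{equation}
Put $y_{[1]}\otimes y_{[2]}=F\tr\Delta(y)$. Applying $\delta$ to (\ref{tilde}) gives
\[
\delta(u)\Delta_F(\tilde y)=(u^{(1)}\tr y_{[1]})u^{(3)}\otimes(u^{(2)}\tr y_{[2]})u^{(4)},
\]
where the superscripts refer to the iterated $\delta$. Exchange $u^{(2)}$ and $u^{(3)}$ by the last formula of (\ref{delta}), and use (\ref{tilde}) twice. The result is
\begin{equation}\label{cotilde}
\Delta_F(\tilde y)=\widetilde{y_{[1]}}\,\cR^2\otimes\widetilde{\cR^1\tr y_{[2]}} .
\end{equation}

\section{Normal twists}

In this section and the next, $\fq=\fl\ltimes\fa$ with $\fa$ an abelian ideal, and $U=U(\fq)[[h]]$. We assume that $\fl$ contains an element $D$ with
\[
[D,\fl]=0,\qquad[D,t]=t\quad(t\in\fa).
\]
The degree in $U$ is the eigenvalue of $\ad D$. Let $\ph_\alpha$ be the endomorphism of $U$ that fixes $\fl$ and multiplies $\fa$ by $\alpha$. For a twist $F$ we put $F_\alpha=(\ph_\alpha\otimes\ph_\alpha)F$. In particular, $F_0=J_0^{-1}$ is a twist for $\fl$. The letters $\alpha,\beta,\sigma,\tau$ denote formal variables until they are specialized.

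Define a map with values in $\fa[[h]]$ by
\[
b(u)=\epsilon(u)D-u\tr D .
\]
We call $F$ \emph{normal} if
\begin{equation}\label{normal}
\ph_\alpha=e^{\alpha b}*\ph_0 .
\end{equation}

\begin{prop}\label{p1}
Every twist of $U$ is equivalent to a normal twist with the same $F_0$.
\end{prop}

\begin{proof}
For $X\in\fq$ the operation $(X\cdot P)(u)=P(Xu)$ is a derivation of the convolution product. Write $X=X_\fl+X_\fa$. Then
\[
X\cdot b=[X_\fl,b]+X_\fa,\qquad X\cdot\ph_0=X_\fl\,\ph_0 .
\]
Since $X_\fa$ commutes with $b$, the map $W_\alpha=e^{\alpha b}*\ph_0$ satisfies $X\cdot W_\alpha=\ph_\alpha(X)W_\alpha$. Hence $W_\alpha(u)=\ph_\alpha(u)w_\alpha$, where
\[
\partial_\alpha w_\alpha=b(J^1)\,\ph_\alpha(J^2)\,w_\alpha,\qquad w_0=1 .
\]
The coefficient of this equation is divisible by $h$, because $b(1)=0$. So $w_\alpha\in1+hU(\fq)[\alpha][[h]]$, and we may put $w=w_1$.

The coefficient of $\alpha^k$ in $w_\alpha$ has degree $k$. Therefore $w_\alpha=\ph_\alpha(w)$ and $\ph_0(w)=1$. Moreover $w\tr D=D$. Indeed, the terms with $k\ge2$ annihilate $D$, and the term with $k=1$ gives $b(1)\tr D=0$.

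The map $u\mapsto uw$ is an isomorphism from the coalgebra $\delta$ of $F$ to that of $F^w$. Composition with it fixes $b$ and $\ph_0$ and turns $\ph_\alpha$ into $W_\alpha$. Thus (\ref{normal}) holds for $F^w$, and $(F^w)_0=F_0$.
\end{proof}

From now on $F$ is normal. Choose a basis $\{t_i\}$ of $\fa$ and put
\begin{equation}\label{T}
T_i=(J_0^1\tr t_i)J_0^2,\qquad\bar T_i=(J_0^2\tr t_i)J_0^1 .
\end{equation}
As in (\ref{tilde}),
\begin{equation}\label{TT}
(u'\tr t_i)\,\ph_0(u'')=\ph_0(u)T_i,\qquad(u''\tr t_i)\,\ph_0(u')=\ph_0(u)\bar T_i .
\end{equation}
Let $L=(\ad\otimes\id)\cR$, with the first factor acting on $\fa\oplus\C D$. Define $\ell_i,\bar\ell_i,z\in hU$ by
\begin{equation}\label{ell}
(1-L)D=\sum_it_i\otimes\ell_i,\qquad(L^{-1}-1)D=\sum_it_i\otimes\bar\ell_i,\qquad z=\sum_i\bar T_i\,\ph_0(\ell_i).
\end{equation}
Let the first factor of
\[
\delta^{\rm op}(u)-\delta(u)=\delta^{\rm op}(u)(1-\cR)=\delta(u)(\cR^{-1}-1)
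\]
act on $D$. This gives the exchange relation
\begin{equation}\label{exch}
b(u')\otimes u''-b(u'')\otimes u'=\sum_i(u''\tr t_i)\otimes u'\ell_i=\sum_i(u'\tr t_i)\otimes u''\bar\ell_i .
\end{equation}

On maps $P:U\to U$ consider the two operators
\[
(\lambda P)(u)=b(u')P(u''),\qquad(\rho P)(u)=b(u'')P(u').
\]
They commute with right multiplication by constants. They also commute with each other, because the values of $b$ commute. Formulas (\ref{exch}) and (\ref{TT}) give $(\lambda-\rho)\ph_0=\ph_0z$. Since $\ph_\alpha=e^{\alpha\lambda}\ph_0$, we obtain
\begin{equation}\label{oneleg}
(\lambda-\rho)\ph_\alpha=\ph_\alpha z,\qquad e^{\sigma\rho}\ph_\alpha=\ph_{\alpha+\sigma}\,e^{-\sigma z}.
\end{equation}

A square matrix $M$ over $U$ is called \emph{multiplicative} if $\Delta_F(M_{jk})=\sum_lM_{jl}\otimes M_{lk}$ and $\epsilon(M)=1$. By (\ref{hex}), $L^{-1}$ is such a matrix.

\begin{prop}\label{p2}
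Let $M$ be multiplicative. Write $b(M)=\sum_im_it_i$, where the $m_i$ are matrices over $\C[[h]]$. Then
\begin{equation}\label{mult}
\ph_\alpha(M)=e^{-\alpha z}\,\exp\Big\{\alpha\Big(z+\sum_im_iT_i\Big)\Big\}\,\ph_0(M).
\end{equation}
The matrix $z+\sum_im_iT_i$ is nilpotent modulo $h$.
\end{prop}

\begin{proof}
For a map $P$ let $P^M(u)$ be the matrix with entries $P(uM_{jk})$. By (\ref{delta}), $(P*Q)^M=P^M*Q^M$. We have
\[
\ph_\alpha^M=\ph_\alpha\cdot\ph_\alpha(M),\qquad b^M(u)=b(u)+\sum_im_i\,(u\tr t_i).
\]
Let $\lambda'$ be left convolution with $b^M$. It commutes with $\rho$, and by (\ref{TT})
\[
(\lambda'-\rho)\ph_0=\ph_0\cdot\Big(z+\sum_im_iT_i\Big).
\]
Applying $P\mapsto P^M$ to (\ref{normal}), we find
\[
\ph_\alpha\cdot\ph_\alpha(M)=e^{\alpha\lambda'}\ph_0\cdot\ph_0(M)=(e^{\alpha\rho}\ph_0)\cdot e^{\alpha(z+\sum m_iT_i)}\,\ph_0(M).
\]
Now use (\ref{oneleg}) and evaluate at $u=1$.

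Modulo $h$ the left side of (\ref{mult}) is a polynomial in $\alpha$, the element $z$ vanishes, and $\ph_0(M)$ is invertible by the antipode. This proves the nilpotency.
\end{proof}

For $M=L^{-1}$ all the $m_i$ are divisible by $h$. Formula (\ref{mult}) and its inverse then give the estimate
\begin{equation}\label{est}
\mbox{the coefficients of $\alpha^k$ in $\ph_\alpha(\ell_i)$ and $\ph_\alpha(\bar\ell_i)$ lie in }h^{\max(k,1)}U .
\end{equation}

\section{Links}

Introduce two tensors of finite rank,
\begin{equation}\label{BC}
B(\alpha)=1\otimes z+\sum_i\ph_\alpha(\ell_i)\otimes T_i,\qquad
C(\beta)=z\otimes1+\sum_i\bar T_i\otimes\ph_\beta(\bar\ell_i).
\end{equation}
Put $h=\xi^2$ and $s=\ln(1+\xi)$. By (\ref{est}) the element $B(1/\xi)$ is well defined and divisible by $\xi$.

\begin{prop}\label{p3}
A normal twist factors as $F=\Phi F_0$, where
\begin{equation}\label{link}
\Phi=e^{C(1)/\xi}\;e^{-1\otimes z}\;e^{s\Delta(D)}\;e^{-s\left(\Delta(D)-B(1/\xi)/\xi\right)}\;e^{-C(0)/\xi}.
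\end{equation}
All five exponents are divisible by $\xi$ and have rank at most $\dim\fa+2$.
\end{prop}

\begin{proof}
The last sentence follows from (\ref{est}) and (\ref{BC}). We prove (\ref{link}) in three steps.

\emph{Step 1.} On maps $U\to U\otimes U$ let $\lambda_j$ and $\rho_j$ be the operators of Section 3, with the value of $b$ placed in the $j$-th factor. Every $\lambda_j$ commutes with every $\rho_k$. In general $\lambda_1$ and $\lambda_2$ do not commute, and neither do $\rho_1$ and $\rho_2$. Write $z_1=z\otimes1$ and $z_2=1\otimes z$, and put
\[
X(\alpha,\beta)(u)=\ph_\alpha(u')\otimes\ph_\beta(u''),\qquad Y(\alpha,\beta)=X(\alpha,\beta)\,e^{-\beta z_2}.
\]
By (\ref{normal}) and (\ref{oneleg}),
\begin{equation}\label{Y}
Y(\alpha,\beta)=e^{\alpha\lambda_1+\beta\rho_2}\,Y(0,0).
\end{equation}
We claim that
\begin{equation}\label{flows}
(\lambda_2-\rho_2)Y(\alpha,\beta)=Y(\alpha,\beta)B(\alpha),\qquad
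(\lambda_1-\rho_1)Y(\alpha,\beta)=Y(\alpha,\beta)C^\natural(\beta),
\end{equation}
where $C^\natural(\beta)=e^{\beta z_2}C(\beta)e^{-\beta z_2}$.

Since $\rho_2$ commutes with $\lambda_2-\rho_2$, it suffices to check the first equation for $\beta=0$. Its left side at $u$ is then
\[
\ph_\alpha(u'')\otimes b(u')\ph_0(u''')-\ph_\alpha(u')\otimes b(u''')\ph_0(u'').
\]
Subtract and add $\ph_\alpha(u')\otimes b(u'')\ph_0(u''')$. By the first form of (\ref{exch}) and by (\ref{TT}), the first difference equals $X(\alpha,0)(u)\sum_i\ph_\alpha(\ell_i)\otimes T_i$. By (\ref{oneleg}), the second equals $X(\alpha,0)(u)z_2$.

Likewise it suffices to check the second equation for $\alpha=0$. The value of $(\lambda_1-\rho_1)X(0,\beta)$ at $u$ is
\[
b(u')\ph_0(u'')\otimes\ph_\beta(u''')-b(u''')\ph_0(u')\otimes\ph_\beta(u'').
\]
Subtract and add $b(u'')\ph_0(u')\otimes\ph_\beta(u''')$. The first difference equals $X(0,\beta)(u)z_1$. By the second form of (\ref{exch}) and by (\ref{TT}), the second equals $X(0,\beta)(u)\sum_i\bar T_i\otimes\ph_\beta(\bar\ell_i)$. This proves (\ref{flows}).

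\emph{Step 2.} We have $X(\sigma,\sigma)=(\Delta\circ\ph_\sigma)F_\sigma^{-1}$. The values of $b$ are primitive, so (\ref{normal}) gives $\Delta\circ\ph_\sigma=e^{\sigma(\lambda_1+\lambda_2)}(\Delta\circ\ph_0)$. Hence
\begin{equation}\label{G}
e^{\sigma(\lambda_1+\lambda_2)}Y(0,0)=Y(\sigma,\sigma)\,G(\sigma),\qquad G(\sigma)=e^{\sigma z_2}F_\sigma F_0^{-1}.
\end{equation}
The element $Y(\alpha,\beta)(1)$ is invertible, so $Y$ can be cancelled on the left in such equations. Differentiating (\ref{G}) and using (\ref{Y}) and (\ref{flows}), we get
\begin{equation}\label{ode}
\partial_\sigma G=B(\sigma)G,\qquad G(0)=1 .
\end{equation}

The operator $\Pi=e^{\tau\rho_2}e^{\tau\rho_1}$ commutes with $\lambda_1+\lambda_2$. Writing $e^{\tau\rho_1}=e^{\tau\lambda_1}e^{-\tau(\lambda_1-\rho_1)}$, we find
\[
\Pi\,Y(\alpha,\beta)=Y(\alpha+\tau,\beta+\tau)\,e^{-\tau C^\natural(\beta)}.
\]
Put $\Gamma=G(\tau+\sigma)G(\tau)^{-1}$. By (\ref{G}),
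\[
e^{\sigma(\lambda_1+\lambda_2)}Y(\tau,\tau)=Y(\tau+\sigma,\tau+\sigma)\,\Gamma .
\]
Applying $\Pi$ to (\ref{G}) therefore gives $\Gamma\,e^{-\tau C(0)}=e^{-\tau C^\natural(\sigma)}G(\sigma)$. Equivalently,
\begin{equation}\label{transl}
F_\sigma F_0^{-1}=e^{\tau C(\sigma)}\,e^{-\sigma z_2}\,\Gamma\,e^{-\tau C(0)} .
\end{equation}
This is the translation symmetry: the left side does not depend on $\tau$.

\emph{Step 3.} Consider the ring of series $\sum_nh^np_n(\sigma,\tau)$ in which $p_n$ is a polynomial over $U(\fq)^{\odot2}$ of degree at most $n$ in $\tau$. By (\ref{est}) it contains $\tau C(\sigma)$ and $B(\tau+\sigma)$, and both have $p_0=0$. It also contains $\Gamma$, which solves
\begin{equation}\label{odeG}
\partial_\sigma\Gamma=B(\tau+\sigma)\Gamma,\qquad\Gamma|_{\sigma=0}=1 .
\end{equation}
The substitution $h=\xi^2$, $\tau=1/\xi$ is a continuous homomorphism on this ring. We make it in (\ref{transl}) and (\ref{odeG}).

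The coefficient of $\alpha^k$ in $B(\alpha)$ has degree $k+1$. With $\kappa=\ln(1+\sigma\xi)$ this gives
\[
e^{\kappa\Delta(D)}\,\tau B(\tau)\,e^{-\kappa\Delta(D)}=(\tau+\sigma)B(\tau+\sigma),\qquad\partial_\sigma\kappa=\frac1{\tau+\sigma}.
\]
Hence $e^{\kappa\Delta(D)}e^{-\kappa(\Delta(D)-\tau B(\tau))}$ solves (\ref{odeG}) and coincides with $\Gamma$. Setting $\sigma=1$ in (\ref{transl}) yields (\ref{link}).
\end{proof}

The separate factors in (\ref{link}) contain odd powers of $\xi$. Their product is a series in $h$.

\section{Chains}

Let $\fl\subset sl(N)$ be a Levi subalgebra, that is, the algebra of traceless operators preserving each summand of a decomposition $\C^N=V_1\oplus\dots\oplus V_p$. Split one summand as $V_j=V'\oplus V''$. The stabilizer of $V'$ in $\fl$ is
\begin{equation}\label{par}
\fq=\fl'\ltimes\fa,\qquad\fa={\rm Hom}(V'',V'),
\end{equation}
where $\fl'$ is the Levi subalgebra with $p+1$ blocks. The traceless part of the projector onto $V'$ serves as $D$. So Sections 3 and 4 apply to $\fq$.

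\begin{thm}\label{t1}
Let $r\in\Lambda^2sl(N)$ solve the CYBE. There is a sequence
\[
\fl_0\subset\fq_1\subset\fl_1\subset\fq_2\subset\dots\subset\fq_{N-1}\subset\fl_{N-1}=sl(N),\qquad\fq_k=\fl_{k-1}\ltimes\fa_k,
\]
of subalgebras of the type (\ref{par}), with $\fl_0$ a Cartan subalgebra, for which the following holds. The twist $\cF(hr)$ is equivalent to a chain (\ref{chain}) with $r_0\in\Lambda^2\fl_0$. Each partial product
\[
F^{(k)}=\Phi_k\cdots\Phi_1\,e^{hr_0/2},\qquad k\ge1,
\]
is a normal twist for $\fq_k$ with projection $F^{(k-1)}$, and $\Phi_k$ is its link (\ref{link}).
\end{thm}

\begin{proof}
We prove the same statement for a Levi subalgebra $\fl$ with $p$ blocks, a solution $r\in\Lambda^2\fl$, a chain of $N-p$ links, and equivalence inside $U(\fl)[[h]]$. We use descending induction on $p$. For $p=N$ we have $\cF(hr)=e^{hr/2}$.

Let $p<N$, and let $\ff$ be the carrier of $r$. Suppose that $\ff$ acts irreducibly on every block. Then it has a faithful completely reducible representation, so it is reductive. By (A) it is abelian, and all the blocks are one-dimensional. This contradicts $p<N$. (The same use of (A) occurs in \cite[Section 6]{EG}.)

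Hence $\ff$ preserves a nonzero proper subspace $V'$ of some block, and $\ff\subset\fq$ with $\fq$ as in (\ref{par}). By (B), $\cF(hr)$ is a twist for $\fq$. Its projection to $\fl'$ is $\cF(hr')$, where $r'=(\ph_0\otimes\ph_0)r$. By induction, $\cF(hr')^v$ is a chain $F'$ for some $v\in U(\fl')[[h]]$. Then $\cF(hr)^v$ has projection $F'$. By Proposition \ref{p1} it is equivalent to a normal twist $F$ with the same projection. Proposition \ref{p3} gives $F=\Phi F'$.
\end{proof}

The chain contains $5N-4$ exponentials, and $\sum_k\dim\fa_k=N(N-1)/2$. Each $\Phi_k$ is a twist for the Hopf algebra already twisted by $F^{(k-1)}$. Its universal element $\cR=F_{21}F^{-1}$ is a finite product as well.

\section{Closed form of the exponents}

The link (\ref{link}) is written in terms of $T_i$, $\bar T_i$, $\ell_i$ and $\bar\ell_i$. We now express these elements through the generators of $sl(N)$.

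Let $K$ be a ring with $\C[\xi^{\pm1}]\subset K\subset\C((\xi))$. Denote by $\cE_K$ the smallest $K$-subalgebra of $U(sl(N))((\xi))$ with the following two properties.
\begin{itemize}
\item It contains $sl(N)$.
\item If $M$ is a square matrix over $\cE_K\cap U(sl(N))[[\xi]]$ that is nilpotent modulo $\xi$, then the entries of $e^M$ belong to $\cE_K$.
\end{itemize}
Every element of $\cE_K$ is thus a finite expression in the generators and in finitely many scalars from $K$. We call such elements \emph{elementary}.

\begin{thm}\label{t2}
The exponents of the chain in Theorem \ref{t1} lie in $\cE_K\odot\cE_K$, with $K=\C((\xi))$. If the cocycle $r^{-1}$ on the carrier is a coboundary, the chain can be chosen so that this holds with $K=\C[\xi,\xi^{-1},\ln(1+\xi)]$.
\end{thm}

The proof is a recursion along the chain. It is carried out for a class of elements that contains the $\ell_i$ and is preserved by both kinds of steps, $\fl_{k-1}\subset\fq_k$ and $\fq_k\subset\fl_k$.

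Let $F$ be a twist for $\fg$. Put $H(\fg)=U(\fg)[[h]][h^{-1}]$, and take $\odot$ over $\C((h))$. By a subcoalgebra we mean a subspace $V\subset H(\fg)$ with $\Delta_FV\subset V\odot V$. Let $\cC_0(\fg)$ be the span of the entries of $(\pi\otimes\id)\cR$, where $\pi$ runs over the finite-dimensional representations of $\fg$. By (\ref{hex}) it is a subcoalgebra and a subalgebra. Let $\cC(\fg)$ be the sum of all subcoalgebras whose coradical lies in $\cC_0(\fg)$.

We use three standard facts \cite[Chapter 5]{Mo}. The coradical of a tensor product lies in the tensor product of the coradicals. The coradical of a quotient lies in the image of the coradical. The coradical lies in the first term of any coalgebra filtration. The first two facts show that $\cC(\fg)$ is a subalgebra.

\begin{prop}\label{p4}
Let $\fq\subset\fg$, and let $F$ be a twist for $\fq$. Every element of $\cC(\fg)$ is a finite sum $\sum_\nu c_\nu\tilde y_\nu$ with $c_\nu\in\cC(\fq)$ and $y_\nu\in U(\fg)$.
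\end{prop}

\begin{proof}
Write $\fg=\fq\oplus\fm$ as vector spaces. Let $\{y_\nu\}$ be the symmetrized monomials in a basis of $\fm$, and let $|\nu|$ be their degrees. The space
\[
H_n=\bigoplus_{|\nu|\le n}H(\fq)\,y_\nu
\]
is an $H(\fq)$-bimodule. The $\tilde y_\nu$ with $|\nu|\le n$ also form a left basis of $H_n$, since they lie in $H_n$ and $\tilde y_\nu\equiv y_\nu\bmod h$.

First we show that any $x\in\cC(\fg)$ lies in some $H_n$. The coradical of $\cC(\fg)$ is contained in $H(\fq)$. So for some $n$ the iterated coproduct of $x$ with $n+1$ factors is annihilated by $p^{\otimes(n+1)}$, where $p$ is the projection onto $U(\fg)/U(\fq)$. The kernel of $p^{\otimes(n+1)}$ is a bimodule over $U(\fq)^{\otimes(n+1)}$. Hence the same is true for the untwisted coproduct.

Identify the coalgebra $U(\fg)$ with $S(\fq)\otimes S(\fm)$, and $p$ with the projection onto positive degrees in $\fm$. Follow the iterated coproduct and $p^{\otimes(n+1)}$ by the commutative multiplication. An element of bidegree $(e,d)$ is then multiplied by $(n+1)^e$ times the number of surjections of a $d$-element set onto an $(n+1)$-element set. This number is nonzero for $d>n$. Thus $x\in H_n$.

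Next, (\ref{cotilde}) shows that the spaces spanned by the products $\tilde y\,c$, with $\deg y\le n$ and $c\in\cC_0(\fg)$, form a coalgebra filtration. Its first term is $\cC_0(\fg)$. So all the $\tilde y$ belong to $\cC(\fg)$.

Now write $x=\sum_{|\nu|\le n}c_\nu\tilde y_\nu$ with $c_\nu\in H(\fq)$. By (\ref{cotilde}),
\[
\Delta_F(x)\equiv\sum_{|\nu|=n}\Delta_F(c_\nu)(\tilde y_\nu\otimes1)\pmod{H_{n-1}\otimes H(\fg)} .
\]
In the first factor take the coefficient of $\tilde y_\nu$ and apply $\epsilon$ to it. The result is $c_\nu$, so $c_\nu\in\cC(\fg)$ for $|\nu|=n$. The subcoalgebra generated by $c_\nu$ lies in $H(\fq)$, and its coradical lies in $\cC_0(\fg)\subset\cC_0(\fq)$. Hence $c_\nu\in\cC(\fq)$. Subtract these leading terms from $x$ and use induction on $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Put $\cE=\cE_{\C((\xi))}$. We prove two statements by induction on $k$:
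\begin{enumerate}
\item[(i)] the exponents of $F^{(k)}$ lie in $\cE\odot\cE$;
\item[(ii)] $\cC(\fl_k)\subset\cE$, where $\cC$ is formed with $F^{(k)}$.
\end{enumerate}
Two remarks are used throughout. First, apply a finite-dimensional representation to one tensor factor of $(F^{(k)})^{\pm1}$. By (i) we obtain a product of matrix exponentials with elementary entries. In particular, the elements $\tilde y$ are elementary.

Second, any $x\in\cC$ is a linear combination of entries of a multiplicative matrix with entries in $\cC\cap U$. To see this, take the finite-dimensional right comodule generated by $x$. Choose in it a basis $e_j\in U$ that remains independent modulo $h$, and write $\Delta_Fe_l=\sum_je_j\otimes M_{jl}$. Then $e_l=\sum_j\epsilon(e_j)M_{jl}$.

For $k=0$ statement (i) is clear. The algebra $\fl_0$ is abelian, so $\Delta_F=\Delta$. A multiplicative matrix is then $\exp\sum_jm_jH_j$, where the $H_j$ form a basis of $\fl_0$ and the $m_j$ are commuting scalar matrices. Its reduction modulo $h$ is a polynomial, so the exponent is nilpotent modulo $h$. This proves (ii).

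Let $k\ge1$. The map $\ph_0$ intertwines the coproducts twisted by $F^{(k)}$ and $F^{(k-1)}$. The coradical of $\cC(\fq_k)$ lies in the span of the entries of $(\pi\otimes\id)\cR$ with $\pi$ irreducible. Since $[D,t]=t$, such a $\pi$ annihilates $\fa_k$. So $\ph_0$ maps these entries into $\cC_0(\fl_{k-1})$. Therefore
\[
\ph_0\big(\cC(\fq_k)\big)\subset\cC(\fl_{k-1})\subset\cE .
\]
The elements $T_i$ and $\bar T_i$ are elementary by the first remark. The $\ell_i$ lie in $\cC_0(\fq_k)$, so $z$ is elementary by (\ref{ell}). Now formula (\ref{mult}) with $\alpha=1$ and the second remark give $\cC(\fq_k)\subset\cE$.

The matrix $\ph_0(L)$ has elementary entries and is block triangular. Its diagonal blocks are $1$ and the $L$-operator of $F^{(k-1)}$ in $\fa_k$. The inverse of the latter is elementary by the first remark, so $\ph_0(L^{-1})$ is elementary too. Apply (\ref{mult}) and its inverse to $M=L^{-1}$, with $\alpha=1$ and $\alpha=1/\xi$. The exponents that occur are divisible by $\xi$. Hence $\ph_\alpha(\ell_i)$ and $\ph_\alpha(\bar\ell_i)$ are elementary for $\alpha=0,1,1/\xi$. By (\ref{BC}) and (\ref{link}) this proves (i). Proposition \ref{p4}, applied to $\fq_k\subset\fl_k$, then proves (ii).

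It remains to treat the case $r^{-1}(x,y)=\mu([x,y])$ with $\mu\in\ff^*$. There is an element $P\in\ff$ with $\mu\circ\ad P=\mu$ on $\ff$, and it satisfies $[\Delta(P),r]=r$. Replace $P$ by its semisimple part in $sl(N)$, which has the same property.

In the proof of Theorem \ref{t1} we can now choose $V'$ and $V''$ to be $P$-invariant. Indeed, suppose that $\ff+\C P$ acts irreducibly on all blocks. Then its ideal $\ff$ is reductive, hence abelian and central. So $r=0$ and all blocks are one-dimensional. With the invariant choice, $P\in\fl'$ and $[\Delta(P),r']=r'$, and the argument can be repeated.

The derivation $\partial=\ad P-h\,\partial/\partial h$ annihilates $\cF(hr)$. It also annihilates the elements $w$ of Proposition \ref{p1}, and hence all the $F^{(k)}$. Call its eigenvectors homogeneous. A homogeneous scalar is a monomial $ch^j$.

Repeat the induction, with (ii) restricted to homogeneous elements. Choose $\fm$ to be $P$-invariant and the bases $t_i$, $y_\nu$ to be homogeneous. Then $T_i$, $\bar T_i$, $\ell_i$, $\bar\ell_i$, $z$ and the $c_\nu$ are homogeneous. The comodule generated by a homogeneous element is spanned by homogeneous elements. So the basis $e_j$ can be taken homogeneous, because a dependence modulo $h$ can be chosen among elements of equal eigenvalue and divided by $h$. Then the $M_{jl}$ are homogeneous, and the scalars $\epsilon(e_j)$, the coordinates of $x$ and the entries of the $m_i$ are monomials.

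Finally, the first remark is needed only for subspaces of the adjoint module $U(\fl_k)$. In a basis of eigenvectors of $P$, a homogeneous element acts there by a matrix of monomials. The element $\ph_{1/\xi}(\ell_i)$ acts by a matrix of Laurent polynomials, since its components of large degree act as zero. So the only scalars that occur are Laurent polynomials in $\xi$ and polynomials in $s$.
\end{proof}

Theorems \ref{t1} and \ref{t2} extend from the twists $\cF(hr)$ to all twists.

\begin{cor}\label{c1}
Let $F$ be any twist of $U(sl(N))[[h]]$. After a substitution $h=\xi^{2m}$, it is equivalent to a chain of $N-1$ links (\ref{link}) with elementary exponents, multiplied on the right by $e^{\varrho_0/2}$. Here $\varrho_0\in\xi^2\Lambda^2\fl_0[[\xi^2]]$.
\end{cor}

\begin{proof}
The twist $F$ is equivalent to $\cF(\varrho)$ for a solution $\varrho\in h\Lambda^2sl(N)[[h]]$ of the CYBE. This is the dequantization theorem (cf.\ \cite{EE}), and we recall how it follows from (B).

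Suppose that $F=\cF(\varrho)+h^nf$ and that $\varrho$ solves the CYBE modulo $h^n$. By (B), modulo $h^{n+1}$ the defect of $\cF(\varrho)$ in (\ref{TE}) is linear in the Yang--Baxter expression of $\varrho$. Its antisymmetrization is a nonzero multiple of that expression. The defect is also the coboundary of $-h^nf$, and antisymmetrization annihilates coboundaries. So $\varrho$ solves the CYBE modulo $h^{n+1}$, and $f$ is a cocycle modulo $h$. The cohomology of the coalgebra $U(\fg)$ is $\Lambda\fg$. Hence $f$ is removed by a correction of order $h^n$ to $\varrho$ and by an equivalence.

Now repeat the proof of Theorem \ref{t1} over the algebraic closure of $\C((h))$. The invariant subspace is defined over $\C((\eta))$ for some root $\eta$ of $h$. It has the form $\gamma V'$, with $V'$ constant and $\gamma\in\exp(\eta\,\fl[[\eta]])$. Conjugation of $\cF(\varrho)$ by the group-like element $\gamma$ is an equivalence, so we may assume $\gamma=1$. Only finitely many roots are extracted. The proofs in Sections 3, 4 and 6 then apply with $\eta=\xi^2$ in place of $h$.
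\end{proof}

\section{Other Lie algebras}

By Ado's theorem any Lie algebra $\fg$ can be embedded in some $sl(N)$. A chain for $sl(N)$ then describes the quantization of $\fg$.

\begin{cor}\label{c2}
Let $\fg\subset sl(N)$, and let $r\in\Lambda^2\fg$ solve the CYBE. Let $F$ be the chain of Theorem \ref{t1}. The triangular Hopf algebra $U(\fg)[[h]]_{\cF(hr)}$ is isomorphic to a Hopf subalgebra of $U(sl(N))[[h]]_F$ with the universal element $F_{21}F^{-1}$. This subalgebra is topologically generated by $\dim\fg$ elementary elements $\tilde X$, with the finite coproducts
\[
\Delta_F(\tilde X)=\tilde X\otimes1+\cR^2\otimes\widetilde{\cR^1\tr X}.
\]
\end{cor}

\begin{proof}
Write $F=\cF(hr)^v$. The map $x\mapsto v^{-1}xv$ embeds the first Hopf algebra in the second and matches the universal elements. Let $Y\in\fg$ and $X=v^{-1}\tr Y$. By (\ref{tilde}) with $u=v$, the twisted generator of $Y$ for $\cF(hr)$ is mapped to the twisted generator $\tilde X$ for $F$. These elements are congruent to $Y$ modulo $h$, so they generate the image. They are elementary by Theorem \ref{t2}. The coproduct is (\ref{cotilde}).
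\end{proof}

Propositions \ref{p1} and \ref{p3} apply to every parabolic subalgebra with abelian nilradical in a reductive algebra. Suppose that the carrier of $r$ lies in such a parabolic of $\fg$, that the same holds for its projection to the Levi subalgebra, and so on down to a Cartan subalgebra. Then the proof of Theorem \ref{t1} gives a chain all of whose factors lie in $U(\fg)^{\otimes2}[[\xi]]$.

\section{Examples}

We begin with a case where (\ref{link}) can be checked by hand. Let $\fl=\C D$ and $F=e^{h\omega/2}$ with $\omega\in\Lambda^2\fa$. The equation for $w_\alpha$ gives $w=1$, so $F$ is normal. Here
\[
z=0,\qquad B(\alpha)=\alpha h\,\omega,\qquad C(\beta)=-\beta h\,\omega .
\]
Since $[\Delta(D),\omega]=2\omega$, formula (\ref{link}) reads
\[
\Phi=e^{-\xi\omega}\,e^{s\Delta(D)}e^{-s(\Delta(D)-\omega)}=e^{-\xi\omega}\,e^{((1+\xi)^2-1)\omega/2}=e^{h\omega/2}.
\]

For a nonsolvable carrier, let $\fl=gl(2)$ act on the space $V$ of binary cubics, and let $\fa=V^*$. Then $\fq=\fl\ltimes\fa$ is an 8-dimensional Frobenius subalgebra of $sl(5)$. Put
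\[
X_0=x\partial_x,\qquad X_1=y\partial_x,\qquad X_2=x\partial_y,\qquad X_3=y\partial_y,
\]
and $D=-(X_0+X_3)/3$. Let $t_i$ be the coefficient of $x^{3-i}y^i$. For $f=(x^3+y^3)/3$ we have $X_if=x^{3-i}y^i$, and $r=\sum_iX_i\wedge t_i$ solves the CYBE.

The known twist of the 1-cocycle type \cite{KLM,M} is $F=\gamma(ht)$. Here the formal map $\gamma:V\to GL(2)$ is defined by $\gamma(v)^{-1}f=f-v$. Its value is placed in the first tensor factor, and its argument $t=(t_i)$ in the second. Finding $\gamma$ amounts to writing a general binary cubic as a sum of two cubes.

The first tensor factor of $F$ lies in $U(\fl)$, so $b(J^1)\otimes J^2=0$ and $F$ is normal. We have $F_0=1$, $T_i=\bar T_i=t_i$ and $\ell_i=hX_i$. Thus $B$ does not depend on $\alpha$, and (\ref{ode}) is integrated by one exponential. The link collapses to
\[
F=\exp\Big\{-h\sum_i1\otimes t_iX_i\Big\}\,\exp\Big\{h\sum_i\big(X_i\otimes t_i+1\otimes t_iX_i\big)\Big\}.
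\]
The exponents are polynomials, and no cubic equation has to be solved. Quadratic exponents like $t_iX_i$ are familiar from the equivalences between Jordanian twists \cite{BMMP}.

\section{Conclusions}

Chains are sufficient for all triangular quantizations of $sl(N)$. The links of \cite{KLO} have to be replaced by the more general links (\ref{link}), but one formula then serves for every carrier. The length of the chain depends only on $N$.

Three points are left open. First, for a general $\fg$, including the series $B$, $C$ and $D$, Corollary \ref{c2} uses the generators of an ambient $sl(N)$. We have not proved that the factors can always be chosen in $U(\fg)^{\otimes2}$. The translation symmetry (\ref{transl}) relies on the commutativity of $\fa$, and we do not know its analogue for a nonabelian nilradical. Second, when $r^{-1}$ is not a coboundary, the finitely many scalars in the exponents are obtained only as series in $\xi$, determined by the universal twist. Third, our exponents are finite sums of decomposable tensors. We do not know whether a single tensor $x\otimes y$ in each exponent is always enough.

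\end{document}
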